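\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\title[Strong Morse-Bott inequalities in Carnot groups]{A short proof of the strong Morse-Bott inequalities in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sod}{\mathfrak{so}(d)}
\newcommand{\xps}{\Omega_p^s}

\newtheorem{teo}{Theorem}
\newtheorem*{teoi}{Theorem}
\newtheorem{teoa}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Let $\xps$ be the space of admissible paths with energy at most $s$ from the origin to a vertical point $p$ in a step-two Carnot group of corank $l$. Agrachev, Gentile and Lerario proved that, for a generic group and a generic $p$, its total Betti number satisfies:
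$$b(\xps)\leq O(s)^{l-1}.$$
We give a short proof, valid over every coefficient field. An explicit vector field retracts $\xps$ to $O(s)$ Fourier modes. The Betti numbers are then bounded by the number of critical points of a single quartic polynomial, which are counted by B\'ezout's theorem in $l-1$ variables. Neither the structure of geodesics nor any earlier bound for intersections of quadrics is used.
\end{abstract}

\maketitle

\section{Introduction}

How much topology can the paths of bounded energy between two points carry? On a sub-Riemannian manifold the answer can be much smaller than the number of geodesics suggests. The smallest example already shows this, and it also indicates which function to study in place of the energy.

\begin{example}[The Heisenberg group]
An admissible path from the origin to $p=(0,0,1)$ is the lift of a planar loop of signed area one. Write the velocity of the loop as $u(t)=(2\pi)^{-1/2}\sum_{k\neq0}z_ke^{ikt}$, with $t\in[0,2\pi]$. Its energy and its area are:
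$$J(u)=\frac12\sum_{k\neq 0}|z_k|^2,\qquad q(u)=\frac12\sum_{k\neq 0}\frac{|z_k|^2}{k}.$$
Let $s\geq1$. The geodesics in $\xps=\{q=1,\,J\leq s\}$ form $\lfloor s\rfloor$ circles. On the other hand, radial projection identifies $\xps$ with the part of the unit sphere where
$$J(u)-s\,q(u)=\frac12\sum_{k\neq0}\Big(1-\frac sk\Big)|z_k|^2\leq0.$$
Shrinking the coordinates with positive coefficient, and normalizing, deforms this set to $S^{2\lfloor s\rfloor-1}$. Its total Betti number is therefore $2$ for all $s\geq 1$. Correspondingly, for noninteger $s$ the \emph{unconstrained} function $J-sq$ has just one critical point.
\end{example}

A general step-two Carnot group $G\simeq\R^d\oplus\R^l$ is determined by an $l$-dimensional space $W\subset\sod$, and the points of $\{0\}\oplus\R^l$ are called vertical (see Section \ref{sec:prelim}). We fix any field, write $b_i$ for the Betti numbers over it, and set $b=\sum_ib_i$. The word \emph{generic} means outside a semialgebraic set of positive codimension. Our aim is to prove the following result, due for $\mathbb{Z}_2$ coefficients to Agrachev, Gentile and Lerario \cite[Theorem 26 and Corollary 25]{AGL}.

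\begin{teoi}[Strong Morse-Bott inequalities]
For a generic $W\subset\sod$ and a generic vertical point $p$ there is a constant $C$ such that, for every $s>0$:
$$b(\xps)\leq C(1+s)^{l-1}\qquad\textrm{and}\qquad b_i(\xps)=0\quad\textrm{for }i\geq C(1+s).$$
\end{teoi}

The name refers to the fact that Morse-Bott theory for the energy gives only $O(s)^l$. The description and count of geodesics and the corank-two asymptotics in \cite{AGL} are separate results, which we neither use nor reprove.

The proof in \cite{AGL} first reduces to $O(s)$ Fourier modes, by gradient flows, Palais-Smale conditions in Hilbert space and an argument by contradiction. After a Mayer-Vietoris step, it quotes Lerario's bound $O(n)^{l-1}$ for the intersection of $l$ quadrics in $n$ variables \cite{Lerario}. That bound is the source of the exponent, and it rests on Agrachev's spectral sequence \cite{AL} and on the topology of symmetric determinantal varieties. The other route to such bounds, due to Basu and Kettner \cite{BK} and Basu and Rizzie \cite{BR}, goes through Smith theory and the Betti numbers of complex complete intersections.

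We keep from \cite{AGL} the plan of truncating the Fourier series and passing to quadrics, and we give a direct argument for each of the two steps.

For the truncation, we damp the modes of frequency above $N$ and restore the endpoint by a linear transformation of $\R^d$. The correction costs a fraction $O(s/N)$ of the energy saved, so the energy decreases once $N$ is a large multiple of $s$.

For the quadrics, let $q=(q_1,\ldots,q_l)$ be the vertical endpoint, in coordinates where $p=(0,\ldots,0,1)$. The function $J-sq$ of the example is replaced by a small perturbation of:
$$J-s\,q_l+q_1^2+\cdots+q_{l-1}^2.$$
The truncated path space is a retract of a low sublevel set of this polynomial. The equations for its critical points become linear once the $l-1$ numbers $q_1,\ldots,q_{l-1}$ are given, and this accounts for the exponent.

Several ingredients have a history. The combination of sums of squares, Morse theory and B\'ezout's theorem is classical, see Milnor \cite{Milnor}, and Barvinok \cite{Barvinok} obtained the bound $n^{O(l)}$ for quadrics in this spirit. Taking the values of the quadrics as new unknowns, so that the critical equations become linear, is the device of Grigoriev and Pasechnik \cite{GP}. Perturbation by a definite form is used in \cite{AL,Lerario}, and our control of the gradient at infinity is modelled on Broughton's tame polynomials \cite{Broughton}. Symmetries are used to move the endpoint in \cite{LMOPV}, in connection with the Sard property. What we add is the energy-decreasing field, and the choice of a quartic on the whole Euclidean space which gives the exponent $l-1$ at once.

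\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and the genericity condition. Section \ref{sec:paths} contains the truncation (Proposition \ref{truncation}), the bound for quadrics (Proposition \ref{quadrics}) and the main result (Theorem \ref{main}). The Appendix states the four textbook theorems that we quote.

\section{Preliminaries}\label{sec:prelim}

\subsection{Step-two Carnot groups and the End-point map}
Let $A_1,\ldots,A_l$ be a basis of $W\subset\sod$, with $l\geq1$. An \emph{admissible path} from the origin of $G=\R^d\oplus\R^l$ is a solution $(x,y)$ on $I=[0,2\pi]$ of:
$$\dot x=u,\qquad \dot y_i=\tfrac12\langle x,A_iu\rangle,\qquad (x,y)(0)=0.$$
It is identified with its control $u\in L^2(I,\R^d)$, and its energy is $J(u)=\frac12\|u\|^2$. The endpoint is vertical exactly when $u$ lies in $H=\{u\,|\,\int_Iu=0\}$, and it is then given by the continuous quadratic map:
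$$q:H\to\R^l,\qquad q_i(u)=\frac12\int_I\langle x,A_iu\rangle\,dt.$$
Thus, for a vertical point $p\in\R^l$, we have $\Omega_p=q^{-1}(p)$ and $\xps=\Omega_p\cap\{J\leq s\}$.

Expanding $u=\pi^{-1/2}\sum_{k\geq1}(U_k\cos kt+V_k\sin kt)$ and integrating term by term gives:
\begin{equation}\label{fourier}
\|u\|^2=\sum_{k\geq1}\big(|U_k|^2+|V_k|^2\big),\qquad q_i(u)=\sum_{k\geq1}\frac1k\langle U_k,A_iV_k\rangle.
\end{equation}
Let $T^N\subset H$ be the span of the modes $k\leq N$; it has dimension $2dN$. Write $u=v+w$ with $v\in T^N$ and $w\perp T^N$, and set $\alpha=(\sum_i\|A_i\|^2)^{1/2}$. From \eqref{fourier} we get:
\begin{equation}\label{tail}
q(u)=q(v)+q(w),\qquad |2q(w)|\leq\frac{\alpha}{N}\|w\|^2.
\end{equation}
Here and below, matrices carry the scalar product $\langle A,B\rangle=\operatorname{tr}(A^TB)$ and its norm.

\subsection{The area matrix and the genericity condition}
The \emph{area matrix} of $u\in H$ is $S(u)=\frac12\int_Ixu^Tdt$. It is skew-symmetric, because $x$ vanishes at both ends of $I$. The map $q$ factors through it:
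$$q(u)=P(S(u)),\qquad P:\sod\to\R^l,\quad P(S)=\big(\langle A_1,S\rangle,\ldots,\langle A_l,S\rangle\big).$$
A constant $d\times d$ matrix $M$ acts on $H$, preserving $T^N$ and its orthogonal complement, and $S(Mu)=MS(u)M^T$. Differentiating this at the identity matrix gives:
\begin{equation}\label{action}
d_uq(Mu)=L_{S(u)}M,\qquad\textrm{where}\quad L_S:\R^{d\times d}\to\R^l,\quad L_SM=P(MS+SM^T).
\end{equation}
On the open set of those $S$ for which $L_S$ is onto, it has the right inverse $R_S=L_S^*(L_SL_S^*)^{-1}$, which depends smoothly on $S$.

We call $y\in\R^l$ \emph{good} if $L_S$ is onto for every nonzero $S\in P^{-1}(y)$.

\begin{lemma}\label{generic}
\emph{(a)} For a generic $W$ the point $0$ is good. For every $W$ a generic $p$ is good.

\emph{(b)} If $0$ and $p\neq0$ are good, there is $\kappa>0$ such that $\|R_S\|\leq\kappa$ for all $S\in P^{-1}(p)$.
\end{lemma}

\begin{proof}
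(a) The nonzero skew-symmetric matrices form finitely many orbits $\mathcal O$ under the action $S\mapsto MSM^T$ of $GL_d(\R)$, one for each possible rank. Since $T_S\mathcal O=\{MS+SM^T\}$, a point is good exactly when it is a regular value of every $P|_{\mathcal O}$. By Sard's theorem almost every $p$ is good. Moreover, as $0\notin\mathcal O$, the map $(A_1,\ldots,A_l,S)\mapsto P(S)$ is a submersion on $\sod^l\times\mathcal O$. By Theorem \ref{sard}, the point $0$ is good for almost every $(A_1,\ldots,A_l)$, hence for almost every $W$. Both exceptional sets are semialgebraic and have measure zero, so they have positive codimension.

(b) Since $L_{\lambda S}=\lambda L_S$, the map $S\mapsto R_S$ is defined at every nonzero point of the vector space $P^{-1}(\R p)$ and is homogeneous of degree $-1$. It is bounded on the unit sphere of this space by compactness. It is therefore bounded on the affine subspace $P^{-1}(p)$, which has positive distance from $0$.
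\end{proof}

\begin{remark}
The condition in (b) holds for all the pairs $(W,p)$ treated in \cite{AGL}. Among the assumptions made there (see \cite[Theorem 9]{AGL}), $W$ is transversal to the orbits $\mathcal O$ and $p$ is a regular value of $q$. Now $\langle B,MS+SM^T\rangle=-2\langle BS,M\rangle$ for $B,S\in\sod$, so $L_S$ fails to be onto exactly when $BS=0$ for some nonzero $B\in W$. Suppose this happens with $S\neq0$. If $P(S)=0$, then $S$ is orthogonal both to $W$ and to the tangent space at $B$ of the orbit of $B$, against transversality. If $P(S)=p$, the normal form lets us write $S=\sum_k\frac1{2k}(U_kV_k^T-V_kU_k^T)$ with $U_k,V_k\in\operatorname{im}S\subset\ker B$. By \eqref{fourier}, the control with these coefficients is a critical point of $q$ in $\Omega_p$, against regularity.
\end{remark}

\section{The topology of the admissible-path space}\label{sec:paths}

\subsection{Paths with bounded energy}
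We first show that frequencies above a fixed multiple of $s$ contribute nothing to the topology.

\begin{propo}\label{truncation}
Suppose that $0$ and $p\neq0$ are good, and let $c=4\kappa\alpha$. For every $s>0$ and every integer $N>cs$, the space $\xps$ deformation retracts to $\xps\cap T^N$.
\end{propo}

\begin{proof}
Write $u=v+w$ as in \eqref{tail} and consider the vector field:
$$\xi(u)=-w+M(u)u,\qquad M(u)=R_{S(u)}\big(2q(w)\big).$$
It is smooth on the open subset of $H$ where $L_{S(u)}$ is onto, which contains $\Omega_p$, and it vanishes where $w=0$. By \eqref{tail} and \eqref{action} we have $d_uq(\xi)=-2q(w)+2q(w)=0$, so its flow preserves $\Omega_p$.

At a point of $\Omega_p$ with $J(u)<N/c$, that is $\|u\|^2<N/(2\kappa\alpha)$, Lemma \ref{generic}(b) and \eqref{tail} give:
\begin{equation}\label{cost}
\|M(u)\|\,\|u\|^2\leq\frac{\kappa\alpha}{N}\|w\|^2\|u\|^2\leq\frac12\|w\|^2.
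\end{equation}
Hence, along a trajectory in this region:
$$\frac{d}{dt}\|u\|^2=-2\|w\|^2+2\langle u,Mu\rangle\leq-\|w\|^2,\qquad
\frac{d}{dt}\|w\|^2=-2\|w\|^2+2\langle w,Mw\rangle\leq-\|w\|^2.$$
Since $s<N/c$, the first inequality keeps in $\xps$ every forward trajectory starting there. The second gives $\|w(t)\|\leq\sqrt{2s}\,e^{-t/2}$, and by \eqref{cost} the speed satisfies:
$$\|\xi\|\leq\tfrac32\|w\|\leq\tfrac32\sqrt{2s}\,e^{-t/2}.$$
So the trajectory has a limit in the closed set $\xps$ at the end of its interval of existence. It therefore exists for all $t\geq0$, and as $t\to\infty$ it converges to a point of $\xps\cap T^N$, uniformly in the initial point. Thus the flow extends continuously to $[0,\infty]\times\xps$, and this extension is the required deformation.
\end{proof}

\subsection{A Morse function for the intersection of real quadrics}
The next statement needs no genericity assumption. Notice that the inequality does not contribute to the exponent.

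\begin{propo}\label{quadrics}
Let $f_0,\ldots,f_m$ be quadratic forms on $\R^n$, with $m\geq0$, and let $f=(f_1,\ldots,f_m)$. The set $Y=\{\theta\in S^{n-1}\,|\,f_0(\theta)\leq0,\ f(\theta)=0\}$ satisfies:
$$b(Y)\leq1+(2n+1)^m.$$
\end{propo}

\begin{proof}
For parameters $\delta_0\in\R$, $\delta=(\delta_1,\ldots,\delta_m)\in\R^m$ and $a\in\R^n$, to be chosen below, we write
$$g_i(x)=f_i(x)-\delta_i|x|^2=x^TB_ix\qquad(i=0,\ldots,m)$$
with $B_i$ symmetric. We set $g=(g_1,\ldots,g_m)$ and $B(t)=B_0+\sum_{i=1}^mt_iB_i$, and define:
$$\Phi(x)=g_0(x)+\tfrac12|g(x)|^2-2\langle a,x\rangle.$$
Its gradient is $\nabla\Phi=2(\psi-a)$, where $\psi(x)=B(g(x))\,x$.

\smallskip
\emph{Step 1: $Y$ is a retract of a sublevel set of $\Phi$.}
By Theorem \ref{retract} there are an open neighborhood $U$ of $Y$ in $S^{n-1}$ and a retraction $U\to Y$. By compactness there is $\epsilon>0$ such that every $\theta\in S^{n-1}\setminus U$ satisfies $f_0(\theta)\geq3\epsilon$ or $|f(\theta)|\geq3\epsilon$. We require:
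\begin{equation}\label{range}
\epsilon<\delta_0<2\epsilon,\qquad|\delta|<\epsilon,\qquad|a|<\tfrac12.
\end{equation}
Let $K=2\epsilon+\max_{S^{n-1}}|f_0|$. For $\theta\in S^{n-1}\setminus U$ and $r\geq0$ we get, in the two cases respectively:
$$\Phi(r\theta)\geq\epsilon r^2-r\qquad\textrm{or}\qquad\Phi(r\theta)\geq2\epsilon^2r^4-Kr^2-r.$$
Fix $E>0$ such that both right-hand sides exceed $-E$ for all $r\geq0$; this choice does not depend on the parameters. Then $\Phi(x)\leq-E$ implies $x\neq0$ and $x/|x|\in U$.

Next fix $\rho>0$ with $\epsilon\rho^2-\rho\geq E+2$, and require in addition $|\delta|<\rho^{-2}$. For $\theta\in Y$ we have $g_0(\theta)\leq-\epsilon$ and $g(\theta)=-\delta$, so:
$$\Phi(\rho\theta)\leq-\epsilon\rho^2+\tfrac12|\delta|^2\rho^4+\rho\leq-E-1.$$
Thus for every $\lambda\in[-E-1,-E]$ the identity of $Y$ factors as
$$Y\xrightarrow{\ \theta\mapsto\rho\theta\ }\{\Phi\leq\lambda\}\xrightarrow{\ x\mapsto x/|x|\ }U\longrightarrow Y,$$
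and consequently $b(Y)\leq b(\{\Phi\leq\lambda\})$.

\smallskip
\emph{Step 2: $\Phi$ can be taken to be Morse, with proper gradient.}
So far the parameters range over a nonempty open set. By Sard's theorem we can choose $(\delta_0,\delta)$ so that $\delta$ is a regular value of $f|_{S^{n-1}}$, the pair $(\delta_0,\delta)$ is a regular value of $(f_0,f)|_{S^{n-1}}$, and $\det B_0\neq0$. For a unit vector $\theta$ this gives:
\begin{itemize}
\item[(i)] if $g(\theta)=0$, then $B_1\theta,\ldots,B_m\theta$ are linearly independent;
\item[(ii)] if $g(\theta)=0$ and $g_0(\theta)=0$, then $B_0\theta,\ldots,B_m\theta$ are linearly independent.
\end{itemize}

We claim that $\psi$ is proper. Otherwise there is a sequence with $|x_k|\to\infty$, with $\psi(x_k)$ bounded, and with $\theta_k=x_k/|x_k|$ converging to some $\theta$. Dividing the identity
$$\langle\psi(x_k),x_k\rangle=g_0(x_k)+|g(x_k)|^2$$
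by $|x_k|^4$ gives $g(\theta)=0$. Also $B(g(x_k))\theta_k=\psi(x_k)/|x_k|\to0$, so by (i) the coefficients $g(x_k)$ are bounded. A limit point $t$ of them satisfies $B(t)\theta=0$. Taking the scalar product with $\theta$ gives $g_0(\theta)=0$, and then $B(t)\theta=0$ contradicts (ii).

Put $D(t)=\det B(t)$. The polynomial $D(g(x))$ is nonzero at $x=0$, so its zero set has measure zero, and so does the image of this set under $\psi$. Choose $a$ as in \eqref{range}, outside this image, and a regular value of $\psi$. Then every critical point $x$ of $\Phi$ is nondegenerate and satisfies $D(g(x))\neq0$.

\smallskip
\emph{Step 3: $\Phi$ has at most $(2n+1)^m$ critical points.}
For $m=0$ the only one is $B_0^{-1}a$. For $m\geq1$, the maps $x\mapsto g(x)$ and $t\mapsto B(t)^{-1}a$ are mutually inverse homeomorphisms between:
$$\{x\in\C^n\,|\,D(g(x))\neq0,\ \psi(x)=a\}\quad\textrm{and}\quad\{t\in\C^m\,|\,D(t)\neq0,\ t=g(B(t)^{-1}a)\}.$$
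The critical points of $\Phi$ are isolated in the first set, since the Jacobian of $\psi$ is invertible there. By Cramer's rule they give distinct isolated complex solutions of:
$$D(t)^2\,t_i=g_i\big(\operatorname{adj}(B(t))\,a\big),\qquad i=1,\ldots,m.$$
These are $m$ equations of degree at most $2n+1$ in $m$ unknowns, and Theorem \ref{bezout} gives the count.

\smallskip
To finish, pick a regular value $\lambda\in[-E-1,-E]$ of $\Phi$. Step 1, the exact sequence of the pair $(\R^n,\{\Phi\leq\lambda\})$ and Theorem \ref{morse} give:
\[
b(Y)\leq b(\{\Phi\leq\lambda\})\leq b(\R^n)+\dim H_*(\R^n,\{\Phi\leq\lambda\})\leq1+(2n+1)^m.\qedhere
\]
\end{proof}

\subsection{Asymptotic total Betti number}
By Lemma \ref{generic}(a), the hypothesis of the next theorem holds for a generic $W$ and a generic $p$. It therefore contains the statement in the Introduction.

\begin{teo}[Strong Morse-Bott inequalities]\label{main}
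Suppose that $0$ and $p\neq0$ are good. There is $c>0$ such that for every $s>0$, with $N=\lfloor cs\rfloor+1$ and over any field:
$$b(\xps)\leq1+(4dN+1)^{l-1}\qquad\textrm{and}\qquad b_i(\xps)=0\quad\textrm{for }i\geq2dN.$$
\end{teo}

\begin{proof}
By Proposition \ref{truncation} we may replace $\xps$ with $\xps\cap T^N$. Take linear coordinates on $\R^l$ in which $p=(0,\ldots,0,1)$. Radial projection is a homeomorphism from $\xps\cap T^N$ onto
$$Y=\{\theta\in T^N\,|\,\|\theta\|=1,\ J(\theta)-s\,q_l(\theta)\leq0,\ q_1(\theta)=\cdots=q_{l-1}(\theta)=0\};$$
indeed $q_l\geq1/(2s)$ on $Y$, and the inverse is $\theta\mapsto\theta/\sqrt{q_l(\theta)}$. Proposition \ref{quadrics}, with $n=2dN$ and $m=l-1$, gives the first assertion. The second holds because $Y$ is a subcomplex of a triangulation of $S^{2dN-1}$ (Theorem \ref{retract}).
\end{proof}

For $l=1$ the bound reads $b(\xps)\leq2$, which is attained in the Heisenberg group.

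\appendix

\section{Classical results}

\begin{teoa}[Sard and parametric transversality, {\cite[Chapters 1 and 2]{GuP}}]\label{sard}
The critical values of a smooth map between finite-dimensional manifolds have measure zero. If $\Lambda$ and $X$ are such manifolds and $F:\Lambda\times X\to\R^l$ is a submersion, then $0$ is a regular value of $F(\lambda,\cdot)$ for almost every $\lambda\in\Lambda$.
\end{teoa}

\begin{teoa}[Triangulation, {\cite[Theorem 9.2.1]{BCR}}]\label{retract}
A closed semialgebraic set $Y\subset S^{n-1}$ is a subcomplex of a finite triangulation of $S^{n-1}$. In particular it is a retract of an open neighborhood in $S^{n-1}$.
\end{teoa}

\begin{teoa}[B\'ezout, {\cite[Section 12.3]{Fulton}}]\label{bezout}
The solution set in $\C^m$ of $m$ polynomial equations of degree at most $k$ has at most $k^m$ isolated points.
\end{teoa}

\begin{teoa}[Morse inequalities, \cite{Palais}]\label{morse}
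Let $\Phi:\R^n\to\R$ be smooth with proper gradient, so that the Palais-Smale condition holds. If $\Phi$ has $\nu$ critical points, all nondegenerate, then for every regular value $\lambda$ and over any field:
$$\dim H_*(\R^n,\{\Phi\leq\lambda\})\leq\nu.$$
\end{teoa}

\begin{thebibliography}{99}

\bibitem{AGL} A. A. Agrachev, A. Gentile, A. Lerario, \emph{Geodesics and admissible-path spaces in Carnot groups}, arXiv:1311.6727 (whose numbering we follow); published as \emph{Geodesics and horizontal-path spaces in Carnot groups}, Geom. Topol. 19 (2015), 1569--1630.

\bibitem{AL} A. A. Agrachev, A. Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. 105 (2012), 622--660.

\bibitem{Barvinok} A. I. Barvinok, \emph{On the Betti numbers of semialgebraic sets defined by few quadratic inequalities}, Math. Z. 225 (1997), 231--244.

\bibitem{BK} S. Basu, M. Kettner, \emph{A sharper estimate on the Betti numbers of sets defined by quadratic inequalities}, Discrete Comput. Geom. 39 (2008); arXiv:math/0610954.

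\bibitem{BR} S. Basu, A. Rizzie, \emph{Multi-degree bounds on the Betti numbers of real varieties and semi-algebraic sets and applications}, Discrete Comput. Geom. 59 (2018); arXiv:1507.03958.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Broughton} S. A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{GP} D. Grigoriev, D. V. Pasechnik, \emph{Polynomial-time computing over quadratic maps I: sampling in real algebraic sets}, Comput. Complexity 14 (2005); arXiv:cs/0403008.

\bibitem{GuP} V. Guillemin, A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{LMOPV} E. Le Donne, R. Montgomery, A. Ottazzi, P. Pansu, D. Vittone, \emph{Sard property for the endpoint map on some Carnot groups}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016); arXiv:1503.03610.

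\bibitem{Lerario} A. Lerario, \emph{Complexity of intersections of real quadrics and topology of symmetric determinantal varieties}, J. Eur. Math. Soc. 18 (2016), 353--379.

\bibitem{Milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{Palais} R. S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2 (1963), 299--340.

\end{thebibliography}

\end{document}
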